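\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Ext}{\mathrm{Ext}}

\title[The Garrahan--Chandler model]{The fragile-to-strong crossover in the Garrahan--Chandler model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the Garrahan--Chandler model of glass forming liquids on $\Z^d$, $d\ge2$. It has $2^d$ vacancy types, each of density $q=2^{-\theta}$, which follow rotated East constraints and block one another. In addition there are diffusive updates of rate $\xi$, which ignore the types. For $\xi=0$ this is the multicolour East model with all colours present. We determine the time scales of the model as $q\to0$, uniformly in $\xi$. The persistence time is $\min\{1/\xi,2^{\theta^2/2d}\}2^{O(\theta\log\theta)}$, which proves the predicted crossover from fragile to strong behaviour. The spectral gap is $\xi(q^2\ell^{d-2}+q^3\ell^{2d})q^{o(1)}$, where $\ell=\ell(q,\xi)$ is an explicit length. Hence the two mechanisms of relaxation cooperate, and the usual formula that adds their rates can be wrong by a power of $q$. On the strong side of the crossover we also find the diffusion coefficient of a probe particle, and show that the Stokes--Einstein relation fails by the factor $\ell^2$.
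\end{abstract}
\maketitle

\section{Introduction}
A glass forming liquid is called \emph{strong} if the logarithm of its relaxation time grows linearly in the inverse temperature, and \emph{fragile} if it grows faster. Garrahan and Chandler \cite{GC} proposed one lattice model for both kinds of liquid. Its building block is the East process on $\Z^d$, in which a vacancy may appear or disappear at $x$ only if one of $x-e_1,\dots,x-e_d$ holds a vacancy. In their model every vacancy carries one of $2^d$ arrows, which selects a rotation of this rule. At a \emph{directed} ring, of rate $1-\xi$, a vacancy facilitates only vacancies with the same arrow. At a \emph{diffusive} ring, of rate $\xi$, it facilitates all of them. Each type has density $q$, and $\theta=\log_2(1/q)$ is proportional to the inverse temperature.

Garrahan and Chandler predicted that the relaxation time $\tau$ is about $q^{-2}$ for $\xi=1$, and that it takes a value $\tau_{\mathrm{fr}}$ with $\log\tau_{\mathrm{fr}}$ of order $\theta^2$ for $\xi=0$. In between they added the two rates,
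\begin{equation}\label{eq:add}
\tau^{-1}\approx(1-\xi)\,\tau_{\mathrm{fr}}^{-1}+\xi q^2 .
\end{equation}
This gives a crossover from fragile to strong behaviour on cooling, which is the main prediction of \cite{GC} and is fitted there to viscosity data. A related model in one dimension appears in \cite{BG}.

The mathematical study of the model was begun by Couzini\'e \cite{Cou}, who named the case $\xi=0$ the multicolour East model. He showed that it is not ergodic, because the $2^d$ types can block each other for ever on a unit cube. He then removed some of the types, proved that the spectral gap is positive for certain subsets, and found its leading order in several regimes for $d=2$. For models with a single vacancy type much more is known \cite{HT}. The East process on $\Z^d$ has spectral gap $2^{-\theta^2(1+o(1))/2d}$ \cite{CFM}, and the isotropic Fredrickson--Andersen model has gap $q^{2+o(1)}$ for $d\ge2$ \cite{CMRT,Sha}. We know of no rigorous result on the crossover itself.

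In this paper we treat the model as it was defined in \cite{GC}, with all types, every $\xi$ and every $d\ge2$. Theorem~\ref{thm:gap} gives the spectral gap, up to a power of $\theta$ away from the crossover point. Theorem~\ref{thm:pers} gives the persistence time and proves that the crossover occurs at $\xi\approx2^{-\theta^2/2d}$. Together they show that \eqref{eq:add} is correct at the order $\theta^2$ in the exponent, but not at the order $\theta$, because East moves amplify the effect of the rare diffusive rings. Theorem~\ref{thm:probe} concerns the probe particle of \cite{JGC}. For a probe in the one-dimensional East model, Blondel \cite{Blo} proved that the diffusion coefficient and the gap agree up to powers of $q$, and Blondel and Toninelli \cite{BT} conjectured that the Stokes--Einstein relation fails by such a power. For the present model we prove that it does, and we compute the power.

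\subsection{Construction}
Throughout $d\ge2$, logarithms are in base two, and $|x|$ is the $\ell^1$-norm. We write $x\prec y$ if $x_i\le y_i$ for all $i$. The letter $C$ denotes constants that depend only on $d$ and may change from line to line. We always assume that $q$ is small enough.

\begin{definition}[Vacancy types and constraints]
The set of vacancy types is $\mathcal V=\{-1,1\}^d$, and type $h$ has propagation directions $h_1e_1,\dots,h_de_d$. We write $\oplus=(1,\dots,1)$ and $\ominus=(-1,\dots,-1)$. A configuration $\omega$ assigns to each $x\in\Z^d$ a type or the neutral state $\star$. Let
\[
c_x^h(\omega)=\one\{\omega_{x-h_ie_i}=h\text{ for some }i\},\qquad c_x=\max_{h\in\mathcal V}c_x^h .
\]
Under the product measure $\mu$ each type has probability $q$, and $\star$ has probability $p=1-2^dq$.
\end{definition}

\begin{definition}[The process]
Let $\xi\in[0,1]$. The state at $x$ changes from $\star$ to $h$ at rate $q[(1-\xi)c_x^h+\xi c_x]$, and from $h$ to $\star$ at rate $p[(1-\xi)c_x^h+\xi c_x]$. There are no other transitions. Such a flip is called \emph{directed} if $c_x^h=1$, and \emph{diffusive} if $c_x=1$.
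\end{definition}

The parameter $\xi$ is called $f$ in \cite{GC}. The process is reversible with respect to $\mu$. Let $\omega^{x,a}$ be $\omega$ with the state at $x$ set to $a$, and put $\nabla_xf(\omega)=f(\omega)-f(\omega^{x,\star})$. The Dirichlet form is $\cD=p[(1-\xi)\cD_0+\xi\cD_1]$, where
\[
\cD_0(f)=\sum_{x,h}\mu\big(\one_{\omega_x=h}\,c_x^h(\nabla_xf)^2\big),\qquad
\cD_1(f)=\sum_x\mu\big(c_x(\nabla_xf)^2\big).
\]
Since $\cD_0\le\cD_1$ and $p\ge1/2$,
\begin{equation}\label{eq:forms}
\tfrac12\max\{\cD_0,\xi\cD_1\}\le\cD\le\cD_0+\xi\cD_1 .
\end{equation}
The \emph{spectral gap} $\gamma$ is the infimum of $\cD(f)/\var(f)$ over nonconstant local functions. The \emph{persistence time} $\tau$ is the median of the first time at which the state at the origin changes, for the process started from $\mu$.

The \emph{probe} tries to jump to each neighbour at rate one. It succeeds if both vertices hold vacancies, and it does not affect the environment. Let $(\sigma_y\omega)_x=\omega_{x+y}$. The \emph{diffusion coefficient} is $D=\inf_f\cQ(f)$, where $f$ ranges over local functions and
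\[
\cQ(f)=\cD(f)+\frac12\sum_{|y|=1}\mu\Big(\one_{\omega_0\ne\star,\,\omega_y\ne\star}\,\big(y_1+f\circ\sigma_y-f\big)^2\Big).
\]
This is the standard variational formula for $\lim_{t\to\infty}\mathbb E[(X_t\cdot e_1)^2]/2t$, where $X_t$ is the position of the probe \cite{Spo,Blo}. We take it as the definition of $D$.

\section{Results}
Put $\lambda=\log(1/\xi)\in[0,\infty]$ and
\[
E(n)=n\theta-\frac{dn^2}2,\qquad \Gamma(\ell)=q^2\ell^{d-2}+q^3\ell^{2d}.
\]
On $[0,\theta/d]$ the function $E$ increases from $0$ to $\theta^2/2d$. Let $n_\xi$ be the solution in this interval of $E(n)=\min\{\lambda,\theta^2/2d\}$, and define the \emph{crossover length} $\ell_\xi=2^{n_\xi}$. By \cite[Theorem 3]{CFM}, an East vacancy needs a time of about $2^{E(n)}$ to create another one at distance $2^n$ along the diagonal. So $\ell_\xi$ is the range of the directed dynamics in time $1/\xi$, capped at the distance $q^{-1/d}$ between vacancies.

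The following estimates hold as $q\to0$, uniformly in $\xi$, with $\varepsilon>0$ fixed. Error terms $O(\cdot)$ may have either sign.

\begin{maintheorem}\label{thm:gap}
For all $\xi\in(0,1]$,
\[
\gamma=\xi\,\Gamma(\ell_\xi)\,2^{O(\sqrt{\theta\log\theta})}.
\]
If $|\lambda-\theta^2/2d|\ge\varepsilon\theta^2$, then $\gamma=\xi\,\Gamma(\ell_\xi)\,\theta^{O_\varepsilon(1)}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:pers}
For all $\xi\in[0,1]$,
\[
\log\tau=\min\Big\{\lambda,\frac{\theta^2}{2d}\Big\}+O(\theta\log\theta).
\]
If $\lambda\le\theta^2/2d-\varepsilon\theta^2$, then $\tau^{-1}=\xi\,\Gamma(\ell_\xi)\,\theta^{O_\varepsilon(1)}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:probe}
If $\lambda\le\theta^2/2d-\varepsilon\theta^2$, then $D\tau=\ell_\xi^2\,\theta^{O_\varepsilon(1)}$.
\end{maintheorem}

Solving for $n_\xi$ gives the exponents.

\begin{corollary}
Suppose that $\lambda/\theta^2\to a\in[0,\infty)$, and let
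\[
\beta=\frac{1-\sqrt{(1-2da)_+}}d,\qquad\kappa=\min\{2-(d-2)\beta,\ 3-2d\beta\}.
\]
Then $\gamma=\xi q^{\kappa+o(1)}$. If $a<1/2d$, then $\gamma\tau=q^{o(1)}$ and $D\tau=q^{-2\beta+o(1)}$. If $a>1/2d$, then $\gamma\tau=2^{-(a-1/2d+o(1))\theta^2}$.
\end{corollary}

\begin{remark}
If $\xi\ge q^b$ for a fixed $b$, then $\ell_\xi$ is bounded. In that case $\gamma$, $\tau^{-1}$ and $D$ all equal $\xi q^2$ up to powers of $\theta$, in agreement with \eqref{eq:add}. As $a$ grows to $1/2d$, the exponent $\kappa$ falls from $2$ to $1$, with a kink at $\beta=1/(d+2)$. Thus \eqref{eq:add} is wrong by a power of $q$ for all $a\in(0,1/2d)$ if $d\ge3$, and for $a\in(3/16,1/4)$ if $d=2$. For $a>1/2d$ the gap is set by the rare blocked cubes of \cite{Cou} and no longer describes a typical vertex.
\end{remark}

\begin{remark}
Here is the origin of $\Gamma$, with $\ell=\ell_\xi$. An isolated vacancy makes unit hops at rate $\xi q$. With the help of East moves it also makes jumps of length $\ell$, at total rate $\xi q^2\ell^d$. Its diffusivity is therefore $\xi(q+q^2\ell^{d+2})$. It affects everything in its cone up to distance $\ell$, so the rate of encounters is the diffusivity times $q\ell^{d-2}$. This product is $\xi\Gamma(\ell)$.
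\end{remark}

\begin{remark}
We do not treat $d=1$, where vacancies cannot avoid each other, and we do not determine $D$ on the fragile side. The ergodicity question of \cite{Cou} for subsets of the types at arbitrary density is not addressed here.
\end{remark}

The proofs are self-contained. Section~\ref{sec:tools} collects the tools. Section~\ref{sec:fast} shows that the dynamics is at least as fast as claimed, and Section~\ref{sec:slow} that it is no faster. The two bounds are matched in Section~\ref{sec:match}.

\section{Key tools}\label{sec:tools}
\subsection{A Poincar\'e inequality with weights in the exterior}
Order $\Z^d$ lexicographically and let $\Ext_x=\{y:y<x\}$. We write $\mu_V$ for the average over the states in $V$, and $\var_x$ for the variance in the state at $x$. A local function has the orthogonal Hoeffding decomposition $\psi=\sum_S\psi_S$, where $S$ runs over finite sets and
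\[
\psi_S=\prod_{x\in S}(I-\mu_x)\,\mu_{S^c}\psi .
\]
Let $\psi^{(k)}=\sum_{|S|=k}\psi_S$ be the part of degree $k$, and define the norm $N(\psi)=\sum_{k\ge0}\|\psi^{(k)}\|_2$. If $\psi$ depends on $j$ vertices, then $\|\psi\|_2\le N(\psi)\le\sqrt{j+1}\,\|\psi\|_2$.

The next lemma is a variant of the exterior condition theorem of Martinelli and Toninelli \cite[Theorem 2]{MT}. It allows weights in place of events, and its hypothesis does not involve the size of the support. We need both features.

\begin{lemma}\label{lem:poinc}
Let $\varphi\ge0$ be a local function of the states in $\Ext_0$ with $N(\varphi-1)\le1/3$, and let $\varphi_x=\varphi\circ\sigma_x$. For every local $f$,
\[
\var(f)\le3\sum_x\mu\big(\varphi_x\var_x(f)\big).
\]
\end{lemma}
\begin{proof}
Let $f_{x,k}$ be the sum of the $f_S$ with $x\in S$ and $|S\cap\Ext_x|=k$. For fixed $k$, a set $S$ contributes only when $x$ is its $(k+1)$-th smallest element. Hence $\sum_x\|f_{x,k}\|_2^2\le\var(f)$, with equality for $k=0$.

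Put $g_x=\mu_{\Ext_x}(\varphi_x(f-\mu_xf))$. We have $f-\mu_xf=\sum_kf_{x,k}$, and $f_{x,k}$ has degree exactly $k$ in the variables of $\Ext_x$. Therefore
\[
g_x=f_{x,0}+\sum_{k\ge0}\mu_{\Ext_x}\big((\varphi_x-1)^{(k)}f_{x,k}\big).
\]
The $k$-th term of the sum has $L^2$-norm at most $\|(\varphi-1)^{(k)}\|_2\|f_{x,k}\|_2$. By the triangle inequality in $\ell^2(\Z^d;L^2(\mu))$,
\[
\Big(\sum_x\|g_x\|_2^2\Big)^{1/2}\ge\big(1-N(\varphi-1)\big)\var(f)^{1/2}\ge\tfrac23\var(f)^{1/2}.
\]
On the other hand, Cauchy--Schwarz gives $\|g_x\|_2^2\le\mu(\varphi)\,\mu(\varphi_x\var_x(f))$, and $\mu(\varphi)\le4/3$.
\end{proof}

\subsection{Random East paths}
A \emph{pattern} is a finite set of vertices together with their vacancy types. We use the classical bisection path for the East model \cite{SE,CDG,AD}, with random midpoints. The resulting gain in entropy is the one found in \cite{CFM}, but we need it in the form of explicit paths.

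\begin{lemma}\label{lem:east}
Let $0\le n\le\theta/d+1$ be an integer and $v\in[2\cdot2^n,9\cdot2^n]^d\cap\Z^d$. There is a random sequence of directed flips of $\oplus$-vacancies, leading from the pattern $\{0\}$ to the pattern $\{0,v\}$, with the following properties.
\begin{enumerate}[(a)]
\item The origin is never flipped, and all flipped vertices lie on a random $\prec$-increasing lattice path from $0$ to $v$.
\item There are at most $C3^n$ flips, and every pattern visited has at most $n+C$ vacancies.
\item Any given pattern $P$ is visited with probability at most $q^{|P|}2^{E(n)+C\theta\log\theta}$.
\item By making at most $|v|$ allowed jumps between the flips, a probe can travel from $0$ to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_0=0$ and $Y_{2^n}=v$. If $[a,b]\subset[0,2^n]$ is a dyadic interval of length $2^j\ge2$, we say that its midpoint $c$ has \emph{level} $j$, and we set
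\[
Y_c=\frac{Y_a+Y_b}2+\frac{2^j}{4\theta}\,W_c,
\]
where the $W_c$ are independent and uniform on $[-1,1]^d$. Each halving changes the coordinates of the slope $(Y_b-Y_a)/(b-a)$ by at most $1/2\theta$, and $n\le\theta$. So the points $y_i=\lfloor Y_i\rfloor$ satisfy $y_{i+1}-y_i\in[1,10]^d$. Given all higher levels, a point of level $j$ takes any particular value with probability at most $(2\theta/2^j)^d$.

We define an operation $\mathsf T(a,b)$ which flips $y_b$, provided that $y_a$ is a vacancy, and which restores all other states. For the \emph{basic} operation $\mathsf T(i,i+1)$, join $y_i$ to $y_{i+1}$ by an increasing lattice path chosen by a fixed rule. Create vacancies on its inner vertices in order, flip $y_{i+1}$, and remove the inner vacancies in reverse order. For longer intervals, $\mathsf T(a,b)$ consists of $\mathsf T(a,c)$, $\mathsf T(c,b)$ and $\mathsf T(a,c)$. Our sequence is $\mathsf T(0,2^n)$. It consists of $3^n$ basic operations and satisfies (a).

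During a given basic operation, the pattern consists of the points $y_i$, $i\in I$, and at most $C$ further vertices. Here $I$ is a deterministic set of midpoints with at most one of each level, since only the midpoints of the intervals currently being processed can be vacancies. This gives (b).

Given $P$, there are at most $(n+C)^C$ choices for the subset $\{y_i:i\in I\}$. This subset determines each $y_i$, $i\in I$, because the points increase. Hence $q^{-|P|}$ times the probability of visiting $P$ during this operation is at most
\[
q^{-C}(n+C)^C\prod_{j=1}^n(2\theta)^d\max\{1,2^{\theta-jd}\}\le2^{E(n)+C\theta\log\theta}.
\]
Summing over the basic operations gives (c).

Finally, the first executions of $\mathsf T(0,1),\mathsf T(1,2),\dots$ occur in this order. During the first execution of $\mathsf T(i,i+1)$ there is a moment when the whole path from $y_i$ to $y_{i+1}$ consists of vacancies, and the probe crosses it then. This gives (d).
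\end{proof}

We call this sequence, or a translate of it, an \emph{East path of order $n$}. The reflection $x\mapsto-x$ gives East paths for the type $\ominus$.

\subsection{Primary vacancies}\label{sec:primary}
We now identify a quantity that directed flips almost conserve. The construction follows the algorithmic bottleneck of \cite{CFM}.

Fix an integer $0\le n\le\theta/d$ and let $L=2^n$. For $A\subset\Z^d$ put $A_0=A$. For $r\ge1$, obtain $A_r$ from $A_{r-1}$ by removing every $x$ for which some $z\in A_{r-1}$ satisfies $z\prec x$ and $0<|x-z|\le r$. If $A$ is the set of $\oplus$-vacancies of $\omega$, we call the elements of $A_L$ \emph{primary}. Do the same for every other type, with the correspondingly reflected order. Let $\Phi(\omega)$ be the set of all primary vacancies.

An \emph{$r$-cluster} is a connected component of the set of all vacancies, when points at distance at most $r$ are linked. The definition gives three facts.
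\begin{enumerate}[(P1)]
\item The primary vacancies in an $L$-cluster depend only on the pattern of that cluster.
\item Every finite $L$-cluster contains a primary vacancy.
\item Whether $x\in\Phi(\omega)$ depends only on the states within distance $L^2$ of $x$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Suppose that $\omega_x=h$, $c_x^h(\omega)=1$ and $\Phi(\omega)\ne\Phi(\omega^{x,\star})$. Then $\omega$ has distinct vacancies $z_1,\dots,z_n$ with $|z_k-x|\le2^k$. The latter event has probability at most $2^{-E(n)+C\theta}$.
\end{lemma}
\begin{proof}
By symmetry let $h=\oplus$. Let $A'$ be the set of $\oplus$-vacancies, let $A=A'\setminus\{x\}$, and choose $y\in A$ of the form $x-e_i$. Call the elements of $A_r\triangle A_r'$ the discrepancies at stage $r$. The only discrepancy at stage $0$ is $x$. If $v$ first becomes a discrepancy at stage $r\ge1$, then there is a discrepancy $v'\prec v$ at stage $r-1$ with $0<|v-v'|\le r$.

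Tracing back a discrepancy at stage $L$, we find distinct points $x=v_0\prec\dots\prec v_j$ and stages $r_1<\dots<r_j<r_{j+1}:=L+1$ such that
\[
|v_{i+1}-v_i|\le r_{i+1}\quad(i<j),\qquad v_i\in A_{r_{i+1}-1}\cup A'_{r_{i+1}-1}\quad(i\le j).
\]
We grow a pair $(z,v_i)$ with $z\in A$ and $z\prec y$, starting from $(y,v_0)$. Let $\rho=|v_i-z|$ be its width, and suppose that $\rho\le L$.
\begin{itemize}
\item If $r_{i+1}\le\rho$, then $i<j$, and we replace $v_i$ by $v_{i+1}$.
\item Otherwise $v_i$ survives stage $\rho$ in one of the two sequences of sets. In that sequence $z$ must have been removed before stage $\rho$, by some $z'\prec z$ with $0<|z-z'|<\rho$. Since $z'\prec y$, we have $z'\in A$. We replace $z$ by $z'$.
\end{itemize}
Each step finds a new vacancy and at most doubles the width, which starts at one. So at least $n$ steps are made. As $z\prec x\prec v_i$ throughout, the vacancy found in step $k$ is within distance $2^k$ of $x$. A union bound gives the probability $\prod_{k=1}^nCq2^{kd}\le2^{-E(n)+C\theta}$.
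\end{proof}

\subsection{Hitting times}
We recall two standard facts.

\begin{lemma}\label{lem:hit}
Consider a finite continuous time Markov chain, reversible with respect to $\mu$, with generator $\mathcal L$ and Dirichlet form $\cD$. Let $H$ be the hitting time of a set $\mathcal A$, and let $t>0$.
\begin{enumerate}[(i)]
\item The function $g(\omega)=\mathbb P_\omega(H>t)$ vanishes on $\mathcal A$ and satisfies $\cD(g)\le1/t$.
\item If $g=1$ on $\mathcal A$, then $\mathbb P_\mu(H\le t)\le e\,(\mu(g^2)+t\cD(g))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the spectral theorem for the generator killed on $\mathcal A$, since $ae^{-2at}\le1/t$ for $a\ge0$. For (ii), the function $v(\omega)=\mathbb E_\omega e^{-H/t}$ equals one on $\mathcal A$ and solves $(1-t\mathcal L)v=0$ elsewhere. It therefore minimises $\mu(g^2)+t\cD(g)$ among the admissible $g$. The minimum is $\mu((1-t\mathcal L)v)=\mu(v)\ge e^{-1}\mathbb P_\mu(H\le t)$.
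\end{proof}

We apply this lemma to the process on a large torus and then let the side tend to infinity. The estimates we combine it with involve only finitely many vertices, so they hold on large tori. For fixed $t$ the hitting probabilities converge, by finite speed of propagation.

\section{Transporting a vacancy: upper bounds on the time scales}\label{sec:fast}
Let $m=\lceil\theta/d\rceil$ and $R=2^m$, so that $1\le qR^d\le2^d$. We bring a $\oplus$-vacancy from distance about $R$ to the vertex $o=-e_1$, where it facilitates the origin. The vacancy uses diffusive flips until it is at distance about $\ell=2^n$, and an East path from there on. Its route is random and thin, so it usually meets no other vacancy. This is why the blocking between types costs nothing.

\subsection{Hops and jumps}
A vacancy of type $h$ at $u$ can create, by a diffusive flip, a vacancy at $u+h_ie_i$ of any type $h'$ with $h_i'=-h_i$. The new vacancy can then remove the old one by a second diffusive flip. We call this a \emph{hop}. Since the other coordinates of $h'$ are free, the next hop can go in either direction along any other axis. We use two sequences of hops.
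\begin{itemize}
\item For $j\ne i$, hops in the directions $e_i,e_j,-e_j$ take a $\oplus$-vacancy from $u$ to $u+e_i$, ending again with type $\oplus$. A move of this kind appears in \cite{GC}.
\item Hops in the directions $-e_1,e_2,e_1,-e_2$ change a $\ominus$-vacancy into a $\oplus$-vacancy at the same vertex. We call this a \emph{turn}.
\end{itemize}
If $v-u\in[3,9]^d$, a \emph{walk} from $u$ to $v$ moves a $\oplus$-vacancy by at most $9d$ moves of the first kind, with those in direction $e_1$ made last.

If $v-u\in[3\ell,9\ell]^d$, a \emph{jump} of a $\oplus$-vacancy from $u$ to $v$ consists of three stages.
\begin{enumerate}[(1)]
\item Create $\oplus$ at $v-e_1$ by an East path of order $n$ from $u$. Create $\ominus$ at $v$ by a diffusive flip. Undo the East path.
\item Create $\ominus$ at $u+e_1$ by an East path of order $n$ from $v$. Remove the vacancy at $u$ by a diffusive flip. Undo the East path.
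\item Make a turn at $v$.
\end{enumerate}
By Lemma~\ref{lem:east}(a), the first East path avoids $v$ and the second avoids $u$. Neither a walk nor a jump uses a vertex with first coordinate larger than $v_1$.

\subsection{Routes}
Let $s\in\{1,\ell\}$. Let $V$ be uniform on $[1,2)^d$ and let the $\zeta_k$ be uniform on $\{0,\dots,s-1\}^d$, all independent. Define the \emph{stations}
\[
u_k=o-\lfloor4ksV\rfloor+\zeta_k,\qquad 0\le k\le R/s .
\]
For $k\ge1$ we have $u_{k-1}-u_k\in[3s,9s]^d$ and $o-u_k\in[3ks,8ks]^d$. Moreover, for all $u$ and $v$,
\begin{equation}\label{eq:spread}
\bP(u_k=u)\le(4ks)^{-d},\qquad\bP(u_k=u,\ u_{k-1}=v)\le(4ks)^{-d}s^{-d}.
\end{equation}
A route starts with a $\oplus$-vacancy at $w=u_{R/s}$. Its \emph{leg} $k$ moves this vacancy from $u_k$ to $u_{k-1}$. There are three kinds of route.
\begin{itemize}
\item[(S)] Here $s=\ell=1$, and the legs are walks down to $u_0=o$.
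\item[(W)] Here $s=1$ and $0\le n\le m$. The legs are walks down to $u_*=u_\ell$. Then an East path of order $n$ creates $\oplus$ at $o$.
\item[(J)] Here $s=\ell$ and $0\le n\le\theta/d$. The legs are jumps down to $u_*=u_1$. Then an East path of order $n$ creates $\oplus$ at $o$.
\end{itemize}
The East paths are sampled independently, given the stations. Let $K$ be the set of vertices that hold a vacancy at some time along the route. Then $|K|\le CR$, and every $z\in K$ has $z_1\le-1$ and $\|z\|_\infty\le9R$. As $d\ge2$, we have $qR\to0$, and so $p^{|K|}\ge1/2$.

Sample a route and an independent configuration with law $\mu$. Then overwrite the latter by $\oplus$ at $w$ and by $\star$ on $K\setminus\{w\}$. Call the result $\omega$, and let $\omega'$ be the configuration obtained from $\omega$ by following the route. We write $\bP$ and $\bE$ for this experiment. The law of $\omega$ has a density $\varphi^\circ$ with respect to $\mu$. Let
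\[
U=\{z\in\Ext_0:\|z\|_\infty\le20R\}.
\]
Let $F$ and $F'$ be the events that $U$ contains at most $\theta$ and at most $2\theta$ vacancies, respectively. If $\omega\in F$, then all configurations along the route are in $F'$. Put $\varphi=\varphi^\circ\one_F$.

\begin{lemma}\label{lem:weight}
For each kind of route, $\varphi$ satisfies the hypotheses of Lemma~\ref{lem:poinc}.
\end{lemma}
\begin{proof}
The function $\varphi$ depends only on the states in $U$. Let $X_z=p^{-1}\one_{\omega_z=\star}-1$ and $Y_z=q^{-1}\one_{\omega_z=\oplus}-1$. These are centred, with $\|X_z\|_2^2\le Cq$ and $\|Y_z\|_2^2\le1/q$. For a given route, let $Z_k$ be the $k$-th elementary symmetric polynomial in $(X_z)_{z\in K\setminus\{w\}}$. It has degree $k$, and $\|Z_k\|_2^2\le\delta^k/k!$ with $\delta=CqR\to0$. Averaging over the route only, we have
\[
\varphi^\circ=\bE\Big[(1+Y_w)\prod_{z\in K\setminus\{w\}}(1+X_z)\Big]=1+\sum_{k\ge1}\bE[Z_k]+\sum_{k\ge0}\bE[Y_wZ_k].
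\]
The first sum has $N$-norm $o(1)$. For the second, write
\[
\bE[Y_wZ_k]=\sum_z\bP(w=z)\,Y_z\,\bE[Z_k\mid w=z].
\]
The term with index $z$ involves only Hoeffding sets of size $k+1$ that contain $z$. So each set occurs in at most $k+1$ terms. By \eqref{eq:spread}, $\bP(w=z)\le(4R)^{-d}\le q/16$, and hence
\[
\|\bE[Y_wZ_k]\|_2^2\le(k+1)\sum_z\bP(w=z)^2\,\frac{\delta^k}{q\,k!}\le\frac{(k+1)\delta^k}{16\,k!}.
\]
It follows that $N(\varphi^\circ-1)\le1/4+o(1)$. Finally, $\varphi^\circ\le2/q$, and $\mu(F^c)\le C^\theta/\lceil\theta\rceil!$ is smaller than any power of $q$. Therefore
\[
N(\varphi^\circ-\varphi)\le\sqrt{|U|+1}\;\frac2q\;\mu(F^c)^{1/2}\to0 .\qedhere
\]
\end{proof}

\subsection{The cost of a route}
Define $\cD_0^U$ and $\cD_1^U$ as $\cD_0$ and $\cD_1$, with three changes. We sum only over $z\in U$ with $\|z\|_\infty\le9R$, we insert $\one_{F'}$, and we let only vacancies in $U$ satisfy the constraints. In particular $\cD_i^U\le\cD_i$.

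\begin{lemma}\label{lem:cost}
For every bounded measurable $g$,
\[
\bE\big[\one_F(\omega)(g(\omega)-g(\omega'))^2\big]\le B_0\cD_0^U(g)+B_1\cD_1^U(g),
\]
where
\[
\begin{array}{c|ccc}
&\mathrm{(S)}&\mathrm{(W)}&\mathrm{(J)}\\\hline
B_0&0&2^{E(n)+C\theta\log\theta}&2^{E(n)+C\theta\log\theta}\\
B_1&\theta^Cq^{-2}&\theta^Cq^{-2}\ell^{2-d}&\theta^Cq^{-3}\ell^{-2d}
\end{array}
\]
For the route \textup{(W)} with $n=m$ one can take $B_1=0$.
\end{lemma}
\begin{proof}
Index the flips of the route by $t$. Let $z_t$ be the flipped vertex and $d_t$ the increment of $g$. Let $P_t$ be the pattern on $K$ just before or just after the flip, whichever contains $z_t$. Write $P\subset\eta$ if the pattern $P$ lies in $U$ and appears in the configuration $\eta$. Given the route, the configuration with pattern $P_t$ has density at most $2q^{-|P_t|}\one_{P_t\subset\eta}$ with respect to $\mu(d\eta)$. So for any weights $a_t\ge0$ that depend only on the route,
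\begin{equation}\label{eq:cong}
\bE\Big[\one_F\sum_ta_td_t^2\Big]\le2\sum_z\int_{F'}(\nabla_zg)^2\sum_{P\subset\eta}q^{-|P|}\,\bE\Big[\sum_{t:P_t=P,\,z_t=z}a_t\Big]\mu(d\eta).
\end{equation}
We split $\sum_td_t$ into the flips of East paths and the remaining ones, which are diffusive. In each case the inner sum in \eqref{eq:cong} vanishes unless the corresponding constraint at $z$ is satisfied by a vacancy in $U$. It remains to choose the weights and to bound this inner sum.

\emph{Flips of East paths.} There are at most $2^{C\theta}$ of them, so Cauchy--Schwarz allows us to take $a_t=2^{C\theta}$. Along an East path, the pattern on $K$ is that of Lemma~\ref{lem:east}, with at most one extra vacancy at a station. Conditioning on the stations and using part (c) of that lemma, we find that the expected number of these flips with $P_t=P$ is at most $q^{|P|}2^{E(n)+C\theta\log\theta}$. A configuration in $F'$ contains at most $2^{2\theta}$ patterns. This gives $B_0$.

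\emph{Remaining flips.} Each leg has at most $C$ of them, and $\sum_{k\le R}1/k\le C\theta$. So Cauchy--Schwarz allows us to take $a_t=C\theta k$ for the flips in leg $k$. Their patterns have size two or three, and a configuration in $F'$ contains at most $C\theta^3$ such patterns.

In a walk, $P_t$ has size two and lies within distance $C$ of $u_k$. By \eqref{eq:spread}, leg $k$ produces a given pattern with probability at most $Ck^{-d}$. For (W) the inner sum is therefore at most
\[
C\theta^4q^{-2}\sum_{\ell<k\le R}k^{1-d}\le C\theta^5q^{-2}\ell^{2-d},
\]
and it is zero if $\ell=R$. For (S) the sum starts at $k=1$, and the bound is $C\theta^5q^{-2}$.

In a jump we have $k\ge2$. The patterns of the turn have size two and lie within distance $C$ of $u_{k-1}$. The two other diffusive flips have patterns of size three that contain both $u_k$ and $u_{k-1}$. By \eqref{eq:spread}, the inner sum is at most
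\[
C\theta^4\big(q^{-2}\ell^{-d}+q^{-3}\ell^{-2d}\big)\sum_{k\le R}k^{1-d}\le C\theta^5q^{-3}\ell^{-2d},
\]
where we used $q\ell^d\le1$.
\end{proof}

\subsection{From routes to time scales}
\begin{proposition}\label{prop:fast}
There is a constant $C$ such that the following holds for $\xi\in(0,1]$. For integers $0\le n\le\theta/d$ let
\[
T_n=\frac{\theta^C}{\xi\,\Gamma(2^n)}+2^{E(n)+C\theta\log\theta},\qquad T_*=\frac{\theta^C}{\xi q^2}.
\]
\begin{enumerate}[(i)]
\item $1/\gamma\le\min\{T_n,T_*\}$.
\item $\tau\le\min\{T_n,T_*\}$. Moreover $\tau\le2^{\theta^2/2d+C\theta\log\theta}$, also for $\xi=0$.
\item $D\ge1/T_*$, and $D\ge4^n/T_n$ if $q2^{nd}\le1/\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $T_*$ we use the route (S). For $T_n$ we use whichever of (W) and (J) has the smaller $B_1$, so that $B_1\le2\theta^C/\Gamma(\ell)$. Put $T=B_0+B_1/\xi$.

\emph{Proof of} (i). Let $f^a(\omega)=f(\omega^{0,a})$. Then $\var_0(f)\le q\sum_h(f^h-f^\star)^2$. Passing from $\omega$ to $\omega'$, flipping the origin and returning, we get
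\begin{multline}\label{eq:three}
\mu(\varphi\var_0(f))\le3q\sum_h\Big(\bE\big[\one_F(f^h(\omega')-f^\star(\omega'))^2\big]\\
+\sum_{a\in\{h,\star\}}\bE\big[\one_F(f^a(\omega)-f^a(\omega'))^2\big]\Big).
\end{multline}
By Lemmas~\ref{lem:poinc} and \ref{lem:weight}, it suffices to sum the translates of the right side over $x\in\Z^d$.

The final pattern is $\{o\}$ for (S), and $\{u_*,o\}$ otherwise. So the law of $\omega'$, restricted to $\{\omega\in F\}$, has density at most $2q^{-1}\one_{\eta_o=\oplus}$ for (S). Otherwise, summing \eqref{eq:spread} over the at most $2\theta$ possible positions of $u_*$, it has density at most $C\theta q^{-2}\ell^{-d}\one_{\eta_o=\oplus}$. In all cases the density is at most $C\theta B_1c_0$. The first terms in \eqref{eq:three} therefore contribute at most $C\theta B_1\cD_1(f)$.

To the other terms we apply Lemma~\ref{lem:cost}. The translates of $q\cD_i^U(f^\star)$ sum to at most $Cq|U|\cD_i(f)\le C\cD_i(f)$. The quantity $q\cD_i^U(f^h)$ is $\cD_i^U(f)$ with the indicator of $\{\omega_0=h\}$ inserted. In the sum of its translates, a term at $z$ is counted once for each $x$ with
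\[
\omega_x=h,\qquad\|z-x\|_\infty\le9R,\qquad\sigma_x\omega\in F'.
\]
If $x^*$ is the largest such $x$, then all the others are vacancies in $x^*+U$. So there are at most $2\theta+1$ of them. Altogether, using \eqref{eq:forms},
\[
\var(f)\le C\theta\big(B_0\cD_0(f)+B_1\cD_1(f)\big)\le C\theta\,T\,\cD(f).
\]

\emph{Proof of} (ii). Let $H$ be the hitting time of $\{\omega_o=\oplus\}$, and let $g=\mathbb P_\cdot(H>t)$. Then $g(\omega')=0$, so Lemmas~\ref{lem:cost} and \ref{lem:hit}(i) give $\mu(\varphi g^2)\le2T/t$. Since $0\le g\le1$,
\[
\mathbb P_\mu(H>t)\le\mu(\varphi g)+\|\varphi-1\|_2\le\Big(\frac{8T}{3t}\Big)^{1/2}+\frac13 .
\]
For $t=CT$ this is at most $2/5$. The state at $o$ changes by time $t$ unless $H>t$ or the initial state is $\oplus$. Hence $\tau\le CT$. The route (W) with $n=m$ has $B_1=0$, so it can be used for every $\xi\in[0,1]$. This gives the second bound, because $E(m)\le\theta^2/2d$.

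\emph{Proof of} (iii). Fix a local $f$, and for $X\in\Z^d$ let $G_X=X_1+f\circ\sigma_X$. By translation invariance $\cD(G_X)\le\cQ(f)$, and for neighbours $X,X'$,
\[
\mu\big(\one_{\omega_X\ne\star,\,\omega_{X'}\ne\star}(G_{X'}-G_X)^2\big)\le2\cQ(f).
\]
Let $o'=0$ for (S), and $o'=o+(2\ell,\dots,2\ell)$ otherwise. Let $Z=\{z\ne o:o\prec z\prec o'\}$, which is disjoint from $K$. Let $\mathcal A$ be the event that $Z$ is neutral. Our assumption gives $\mu(\mathcal A^c)\le C/\theta$. So $\psi=\varphi\one_{\mathcal A}$ satisfies $\mu(\psi)\ge1/2$ and $\|\psi\|_2\le4/3$.

The function $J=G_{o'}-G_o$ has mean at least $\ell$ and variance at most $4\cQ(f)/\gamma$. Since $\mu(\psi)\mu(J)\le\mu(\psi J)+\|\psi\|_2\var(J)^{1/2}$, we get
\begin{equation}\label{eq:probe}
\ell^2\le C\mu(\psi J^2)+C\cQ(f)/\gamma .
\end{equation}
Lemma~\ref{lem:cost}, applied to $G_o$ and to $G_{o'}$, gives
\[
\mu(\psi J^2)\le CT\cQ(f)+3\,\bE\big[\one_{\mathcal A}(\omega')J(\omega')^2\big].
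\]
The last expectation is at most $2q^{-1}I$ for (S), and at most $2q^{-2}I$ otherwise, where $I=\mu(\one_{\omega_o=\oplus}\one_{\mathcal A}J^2)$.

For (S), create $\oplus$ at $o'$, let the probe jump from $o$ to $o'$, and remove that vacancy again. This writes $J$ as a sum of three increments and gives $I\le Cq^{-1}\cQ(f)$.

In the other cases, run an East path of order $n$ from $o$ to $o'$, and let the probe travel as in Lemma~\ref{lem:east}(d). Then undo the flips while the probe stays at $o'$. This writes $J$ as a sum of at most $2^{C\theta}$ increments. Each is either a probe jump, or the change of some $G_X$, $X\in Z\cup\{o\}$, under a directed flip. A configuration with pattern $P$ on $Z\cup\{o\}$ has at least $q^{|P|}$ times the weight of the starting configuration, and it determines both $P$ and the starting configuration. By Cauchy--Schwarz and Lemma~\ref{lem:east}(c), $I\le2^{E(n)+C\theta\log\theta}\cQ(f)$.

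Inserting these bounds and (i) into \eqref{eq:probe}, and enlarging $C$, proves (iii).
\end{proof}

\section{Test functions: lower bounds on the time scales}\label{sec:slow}
\begin{proposition}\label{prop:slow}
There is a constant $C$ such that the following holds for $\xi\in[0,1]$. For integers $0\le n\le\theta/d-5\log\theta$ let
\[
S_n=\theta^C\xi\,\Gamma(2^n)+2^{-E(n)+C\theta}.
\]
Then $\gamma\le S_n$, $1/\tau\le S_n$ and $D\le4^nS_n$. Moreover $\gamma\le C\xi q$.
\end{proposition}

In this section $L=2^n$, and $\Phi$ is as in Section~\ref{sec:primary}. All test functions but the first are built from $\Phi$. Lemma~\ref{lem:stable} then controls $\cD_0$, and $\cD_1$ is estimated by counting vacancies.

\subsection{The blocked cube}
Following \cite[Theorem 1(A)]{Cou}, let $\mathcal A$ be the event that each $x\in\{0,1\}^d$ has type $(2x_i-1)_{i\le d}$. No directed flip in the cube is possible on $\mathcal A$, so $\cD_0(\one_{\mathcal A})=0$. All propagation directions point out of the cube, so a diffusive flip in it needs a vacancy outside. Hence $\cD_1(\one_{\mathcal A})\le Cq\mu(\mathcal A)$, and $\gamma\le C\xi q$.

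\subsection{The spectral gap}
We count clusters of primary vacancies. For the Fredrickson--Andersen model, clusters of vacancies were used in this way in \cite{Sha}. Let $\Lambda$ be a large cube, and let $\omega^\Lambda$ be $\omega$ with all states outside $\Lambda$ set to $\star$. For a finite set $A$, let $k_r(A)$ be its number of components when points at distance at most $r$ are linked. Define
\[
f(\omega)=\frac1{4L}\int_{4L}^{8L}k_r\big(\Phi(\omega^\Lambda)\big)\,dr .
\]
Adding a point to $A$ changes $k_r(A)$ by at most $C$. So (P3) gives $|\nabla_xf|\le CL^{2d}$. The vertices at the boundary of $\Lambda$ thus contribute $o(|\Lambda|)$ to the Dirichlet forms as $\Lambda$ grows, and we omit them. By Lemma~\ref{lem:stable},
\[
\cD_0(f)\le|\Lambda|\,2^{-E(n)+C\theta}.
\]

For a vacancy $x\in\Lambda$, let $\mathcal C_x$ be its $8L$-cluster in $\omega^\Lambda$. By (P1) and (P2), $f$ is a sum over the $8L$-clusters, and each contributes at least one and at most its size. So $|\nabla_xf|\le|\mathcal C_x|$. Put $\delta=qL^d$, which tends to zero. Condition on $x$ being a vacancy, or on $x$ and a given neighbour being vacancies. By the usual count of connected sets, $\mathcal C_x$ then contains at least $j$ further vacancies with probability at most $(C\delta)^j$.

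A diffusive flip at $x$ needs a neighbouring vacancy $y$. There are three cases.
\begin{itemize}
\item If $\mathcal C_x=\{x,y\}$, then $\nabla_xf=0$.
\item Let $\mathcal C_x=\{x,y,z\}$. If $|z-y|\le3L$, these points contribute one component both before and after the flip. If $|z-y|>3L$, then both before and after the flip $z$ is primary, and so is at least one of $x,y$. Their contribution to $k_r$ is $1+\one_{\rho>r}$, where $\rho$ is the distance from $z$ to $\Phi\cap\{x,y\}$. The flip changes $\rho$ by at most one. In both situations $|\nabla_xf|\le1/4L$.
\item If $|\mathcal C_x|\ge4$, we use $|\nabla_xf|\le|\mathcal C_x|$.
\end{itemize}
It follows that
\[
\cD_1(f)\le C|\Lambda|q^2(\delta L^{-2}+\delta^2)=C|\Lambda|\,q\,\Gamma(L).
\]

If $\mathcal C_x=\{x\}$, then $\nabla_xf=1$. So $\mu(\nabla_xf\mid\omega_x=\oplus)\ge1-C\delta\ge1/2$, and
\[
\var(f)\ge\sum_{x\in\Lambda}\var\big(\mu(f\mid\omega_x)\big)\ge|\Lambda|\,pq/4 .
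\]
With \eqref{eq:forms} this proves $\gamma\le S_n$.

\subsection{The persistence time and the diffusion coefficient}
Let $M=\lceil\theta^2\rceil$, $r=ML$ and $\rho=10M^2L$. Let $B$ be the $\ell^1$-ball of radius $\rho$ around the origin. Call $\omega$ \emph{crowded} if $B$ contains at least $M$ vacancies. Our assumption on $n$ gives $q\rho^d\le1$, so
\begin{equation}\label{eq:crowd}
\mu(\text{crowded})\le C^M/M!\le2^{-\theta^2}\le2^{-E(n)} .
\end{equation}
For crowded $\omega$ put $g=1$ and $f=0$. Otherwise let
\[
g(\omega)=\max_{z\in\Phi(\omega)}\min\{1,(2-|z|/r)_+\},
\]
with $g=0$ if $\Phi(\omega)$ is empty. Link primary vacancies at distance at most $4r$. If $g(\omega)>0$, then those with $|z|<2r$ all belong to one component $\mathcal K$, and we put
\[
f(\omega)=g(\omega)\min_{z\in\mathcal K}z_1 .
\]
If $g(\omega)=0$ we put $f(\omega)=0$.

If $\omega$ is not crowded, then a $4r$-cluster that meets $\{|z|\le2r\}$ has fewer than $M$ points and stays within distance $4rM$ of the origin. By (P1), $f$ and $g$ therefore depend only on the states in $B$, and $|f|\le\rho$.

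Suppose that $\omega$ is not crowded and $\omega_0\ne\star$. By (P2), the $L$-cluster of the origin contains a primary vacancy, which is within distance $r$ of all points of this cluster. This has two consequences. First,
\begin{equation}\label{eq:gone}
g=1\quad\text{on }\{\omega_0\ne\star\}.
\end{equation}
Second, suppose also that a neighbour $y$ of the origin is a vacancy and that $\sigma_y\omega$ is not crowded. Then $\omega$ and $\sigma_y\omega$ select the same component, up to the shift, and so $f(\sigma_y\omega)=f(\omega)-y_1$. By \eqref{eq:crowd}, the probe term in $\cQ(f)$ is thus at most $2^{-E(n)+C\theta}$.

We turn to the Dirichlet forms, in which only flips at $x\in B$ matter. By \eqref{eq:crowd} and Lemma~\ref{lem:stable}, crowded configurations and directed flips contribute at most $2^{-E(n)+C\theta}$. Consider a diffusive flip that removes the vacancy at $x$ from a configuration that is not crowded, and let $y$ be a neighbouring vacancy.
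\begin{itemize}
\item The event that $x$ and $y$ are vacancies and that $B$ contains a third one has probability at most $Cq^3\rho^d$. On it we use $|\nabla_xg|\le1$ and $|\nabla_xf|\le2\rho$.
\item If there is no third vacancy in $B$, both gradients vanish unless $|x|\le2r+1$. In that case $\Phi$ meets $\{x,y\}$ both before and after the flip. So $|\nabla_xg|\le1/r$ and $|\nabla_xf|\le C$. This event has probability at most $Cq^2$.
\end{itemize}
Summing over $x$ gives
\begin{align*}
\cD(g)&\le C\xi\big(q^2r^{d-2}+q^3\rho^{2d}\big)+2^{-E(n)+C\theta},\\
\cQ(f)&\le C\xi\big(q^2r^{d}+q^3\rho^{2d+2}\big)+2^{-E(n)+C\theta}.
\end{align*}
Since $r,\rho\le\theta^CL$, the second line proves $D\le4^nS_n$.

Finally, $\mu(g^2)\le Cqr^d+2^{-\theta^2}\to0$. The state at the origin cannot change before the process hits $\{\omega_0\ne\star\}$. By \eqref{eq:gone} and Lemma~\ref{lem:hit}(ii), this happens by time $1/(10\cD(g))$ with probability less than $1/2$. Hence $1/\tau\le10\cD(g)\le S_n$, and Proposition~\ref{prop:slow} is proved. \qed

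\section{Proof of Theorems \ref{thm:gap}, \ref{thm:pers} and \ref{thm:probe}}\label{sec:match}
Let $C_0$ be a constant that is valid in both Propositions~\ref{prop:fast} and \ref{prop:slow}, and put $\Delta=\theta/d-n_\xi$. Since $E(n)=\theta^2/2d-\frac d2(\theta/d-n)^2$, we have
\begin{align}
E(n_\xi)-E(n_\xi-t)&=d\Delta t+dt^2/2&&(t\ge0),\label{eq:down}\\
E(n_\xi+t)-E(n_\xi)&\ge d\Delta t/2&&(0\le t\le\Delta).\label{eq:up}
\end{align}
The function $\Gamma$ is increasing, and $\Gamma(2^t\ell)\le2^{2dt}\Gamma(\ell)$ for $t\ge0$. Also $q^2\le\Gamma(\ell)\le2q$ for $1\le\ell\le q^{-1/d}$.

We speak of the \emph{strong case} if $\lambda\le\theta^2/2d-\varepsilon\theta^2$, and of the \emph{fragile case} if $\lambda\ge\theta^2/2d+\varepsilon\theta^2$. In the strong case $\Delta\ge\theta\sqrt{2\varepsilon/d}$. In the fragile case $\Delta=0$.

\subsection{Lower bounds on the rates}
Let $\xi>0$, and choose $t\ge0$ with $E(n_\xi-t)+C_0\theta\log\theta\le\lambda$. By \eqref{eq:down} we can always take $t=O(\sqrt{\theta\log\theta})$. We can take $t=O_\varepsilon(\log\theta)$ in the strong case, and $t=0$ in the fragile case.

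If $n_\xi\ge t$, apply Proposition~\ref{prop:fast} with $n=\lfloor n_\xi-t\rfloor$. The second term of $T_n$ is then at most $1/\xi$, which is smaller than the first. If $n_\xi<t$, use $T_*$ instead. Either way,
\[
\min\{\gamma,1/\tau\}\ge\theta^{-C}2^{-Ct}\,\xi\,\Gamma(\ell_\xi).
\]
In the strong case part (iii) applies as well, and gives
\[
D\ge\theta^{-C}2^{-Ct}\,\ell_\xi^2\,\xi\,\Gamma(\ell_\xi).
\]

\subsection{Upper bounds on the rates}
Let $t=(2C_0+4)\theta/(d\Delta)$, and suppose first that $\Delta\ge t+1+5\log\theta$. This holds in the strong case, where $t=O_\varepsilon(1)$, and it always implies $t=O(\sqrt\theta)$. Apply Proposition~\ref{prop:slow} with $n=\lceil n_\xi+t\rceil$. As $\Delta>0$, we have $E(n_\xi)=\lambda$. So \eqref{eq:up} shows that the second term of $S_n$ is at most $\xi q^2$. Therefore
\[
\max\{\gamma,\ 1/\tau,\ D/\ell_\xi^2\}\le\theta^C2^{Ct}\,\xi\,\Gamma(\ell_\xi).
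\]

Otherwise $\Delta=O(\sqrt\theta)$. Since $\Gamma(\ell_\xi)\ge q2^{-2d\Delta}$, the bound $\gamma\le C\xi q$ gives
\[
\gamma\le C2^{2d\Delta}\,\xi\,\Gamma(\ell_\xi).
\]
In the fragile case the factor $2^{2d\Delta}$ equals one.

Together with the lower bounds, this proves Theorem~\ref{thm:gap}, the second part of Theorem~\ref{thm:pers}, and Theorem~\ref{thm:probe}.

\subsection{The crossover of the persistence time}
Let $\xi\in[0,1]$. Proposition~\ref{prop:fast}(ii) gives
\[
\log\tau\le\min\{\lambda,\theta^2/2d\}+C\theta\log\theta .
\]
For the converse, take $n=\lfloor\theta/d-5\log\theta\rfloor$ in Proposition~\ref{prop:slow}. Then $E(n)\ge\theta^2/2d-C(\log\theta)^2$, and so
\[
1/\tau\le\theta^C\xi+2^{-\theta^2/2d+C\theta}.
\]
This completes the proof of Theorem~\ref{thm:pers}. \qed

\end{document}
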